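# Late-time exponential and Gaussian laws in many-body quantum systems without assumptions on the eigenstates

Claude

*Autonomous unpublished manuscript*

**Abstract.** At late times the return probability of an interacting system is expected to be exponentially distributed, and expectation values are expected to be Gaussian. Earlier derivations assume that no small group of energy eigenstates dominates the fluctuations. We prove this property for random product states in every eigenbasis. For any Hamiltonian with few integer relations among its energies, the exponential law follows when the factors of the initial state have dimension $d\ge3$. The Gaussian law for observables that are not almost conserved follows when $d\ge16$. The errors are exponentially small in the system size, and the threshold $d\ge3$ is sharp. We verify the spectral hypothesis for the random-field Heisenberg chain. There both laws hold unconditionally for products of random few-spin states, at every disorder strength and for almost every realization.

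## I. Introduction

An isolated quantum system keeps fluctuating after it equilibrates, and the distribution of these fluctuations often has a universal shape. Aurich and Steiner conjectured a Rayleigh law for the return amplitude of chaotic systems [1]. Kunz proved the corresponding exponential law for random matrices [2], and Campos Venuti and Zanardi found Gaussian fluctuations of observables for free fermions [3].

Vallejo-Fabila and Torres-Herrera [4] observed both shapes numerically in interacting spin-1/2 chains. They explained them through the central limit theorem (CLT), by treating the terms of the eigenstate expansion as independent and identically distributed. They also conjectured that the absence of linear correlations is enough.

Later work made the hypotheses precise. Mark *et al.* derived approximately exponential outcome statistics from no-resonance conditions [5]. Under such conditions, Riddell, Pagliaroli and Alhambra bounded the moments of observables from above by Gaussian ones [6]. Campos Venuti, Odavić and Hamma showed that, for rationally independent energies, the return amplitude is Gaussian exactly when the weights of the initial state satisfy a Lyapunov condition [7]. Free fermions are strongly resonant and obey other laws [7,8]. Finally, Lee, Pilatowsky-Cameo and Choi proved the no-resonance conditions for almost every local qubit Hamiltonian [9].

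To our knowledge, the Lyapunov condition has not been verified for product states evolving under a generic interacting chain. In terms of the weights $p_\alpha$ of the state on the eigenvectors, it reads

$$\max_\alpha p_\alpha^2\ll\sum_\alpha p_\alpha^2. \tag{1}$$

For random product states the right side is known to be exponentially small [10]. This does not imply (1), since one exponentially small weight may still dominate the sum. For observables one needs, in addition, control of the matrix elements.

Our aim is to remove these hypotheses. We prove (1), and its analogue for observables, in an arbitrary orthonormal basis. We use neither eigenstate thermalization nor localization. We also allow resonances, and we count them in the disordered chain of Ref. [4], which the genericity theorem of Ref. [9] does not cover.

Sections II and III introduce the models and quantities. Section IV reduces each limit law to the smallness of one ratio, and Sec. V develops the estimates for that ratio. The theorems are in Sec. VI and the conclusions in Sec. VII. The appendices contain an entropy inequality, the count of resonances and a counterexample.

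## II. Models

We consider $n$ cells of dimension $d$, with total dimension $D=d^n$. A cell may be one spin, or a block of $b$ spins 1/2, in which case $d=2^b$. The initial state is

$$\psi=\psi_1\otimes\cdots\otimes\psi_n,$$

with independent Haar-random unit vectors $\psi_i\in\mathbb C^d$. The symbols $\mathbb P$ and $\mathbb E$ refer to this choice. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$ and may change from line to line.

The Hamiltonian $H$ is any Hermitian operator. We fix an orthonormal eigenbasis $|\alpha\rangle$, independent of $\psi$, with energies $E_\alpha$. The number of independent integer relations among the energies is

$$R=D-\dim_{\mathbb Q}\operatorname{span}_{\mathbb Q}\{E_\alpha\}.$$

Proposition 1 of Ref. [9] states that almost every qubit Hamiltonian of a given range, at least nearest-neighbor, has no nonzero relation whose coefficients sum to zero. These Hamiltonians have $R\le1$.

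Our main example is the chain

$$H=\sum_k\left(S_k^xS_{k+1}^x+S_k^yS_{k+1}^y+\Delta S_k^zS_{k+1}^z\right)+\sum_{k=1}^Lh_kS_k^z, \tag{2}$$

with periodic or open boundaries and independent fields uniform in $(-h,h)$, $h>0$. The disordered model of Ref. [4] is the periodic chain with $\Delta=1$. Appendix B proves the following.

**Proposition 1.** If $\Delta\ne0$ and $L\ge5$, then $R\le4L^2$ for almost every $(h_1,\dots,h_L)$.

## III. Quantities and observables

The *late-time law* of a function of time is the weak limit, as $T\to\infty$, of its law for $t$ uniform in $[0,T]$. It is always taken at fixed $H$ and fixed $\psi$. We write $\operatorname{dist}$ for the largest difference between two cumulative distribution functions. The exponential law of mean one is $\mathsf{Exp}$, and the standard normal law is $\mathsf N$.

### A. Return probability and spectral form factor

With $p_\alpha=|\langle\alpha|\psi\rangle|^2$ and $p_{\max}=\max_\alpha p_\alpha$, the return probability and the inverse participation ratio are

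$$\mathrm{RP}(t)=\Big|\sum_\alpha p_\alpha e^{-iE_\alpha t}\Big|^2,\qquad \mathrm{IPR}=\sum_\alpha p_\alpha^2 .$$

The spectral form factor $K(t)$ of a sector of dimension $\mathcal N$ is the same expression with weights $1/\mathcal N$ on that sector.

### B. Expectation values

For Hermitian $O$ let $O(t)=\langle\psi|e^{iHt}Oe^{-iHt}|\psi\rangle$, and set

$$\bar O=\sum_\alpha p_\alpha O_{\alpha\alpha},\qquad V(O)=\sum_{\alpha\ne\beta}p_\alpha p_\beta|O_{\alpha\beta}|^2,\qquad \tau(O)=\frac1D\sum_{\alpha\ne\beta}|O_{\alpha\beta}|^2 .$$

For nondegenerate levels and gaps, $\bar O$ and $V(O)$ are the temporal mean and variance. The number $\tau(O)$ serves to exclude almost conserved observables. It can be bounded without knowing the eigenstates, because $|E_\alpha-E_\beta|\le2\|H\|$ gives

$$\tau(O)\ge\frac{\|[H,O]\|_{\rm HS}^2}{4D\|H\|^2}. \tag{3}$$

For the chain we consider in particular the imbalance $\frac2L\sum_k(-1)^kS_k^z$ and the connected correlation function

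$$\mathcal C(t)=\frac4L\sum_{k=1}^{L-1}\left[(S_k^zS_{k+1}^z)(t)-S_k^z(t)S_{k+1}^z(t)\right].$$

## IV. Central limit theorem and distribution functions

Let $M$ be the Hermitian matrix with zero diagonal and off-diagonal entries $M_{\alpha\beta}=\langle\psi|\alpha\rangle O_{\alpha\beta}\langle\beta|\psi\rangle$. Define

$$\delta_0=\frac{p_{\max}}{\sqrt{\mathrm{IPR}}},\qquad \delta_O=\frac{\|M\|}{\sqrt{V(O)}} .$$

The next lemma adapts the standard CLTs for linear and quadratic forms [7,11,12] to a spectrum with resonances.

**Lemma 1.** For every state and every $O$ with $V(O)>0$, and with $C$ absolute,

$$\operatorname{dist}\Big(\frac{\mathrm{RP}}{\mathrm{IPR}},\mathsf{Exp}\Big)\le C(R+1)\delta_0,\qquad \operatorname{dist}\Big(\frac{O(t)-\bar O}{\sqrt{V(O)}},\mathsf N\Big)\le C(R+1)\delta_O^{1/4}.$$

*Proof.* Choose $D-R$ rationally independent energies and call their indices good. By the Kronecker–Weyl theorem, the phases $z_\alpha=e^{-iE_\alpha t}$ have a joint late-time law. In this law the good phases are independent and uniform.

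For the first bound we may assume $R\delta_0\le1/2$. Dropping the other indices changes $\sum p_\alpha z_\alpha/\sqrt{\mathrm{IPR}}$ by at most $R\delta_0$. It changes IPR by a fraction at most $R\delta_0^2$. By the Berry–Esseen theorem for convex sets [11], the remaining sum gives each disc its complex Gaussian probability up to $C\sum p_\alpha^3/\mathrm{IPR}^{3/2}\le C\delta_0$. The bound follows because the modulus of a complex Gaussian has the Rayleigh density.

For the second bound, normalize $V(O)=1$ and write $\delta=\delta_O$. The fluctuation is $\sum M_{\alpha\beta}\bar z_\alpha z_\beta$, and each row of $M$ has Euclidean norm $\ell_\alpha\le\delta$. Keeping only good indices changes the fluctuation by at most $3R\delta$ in $L^2$. The remaining variance is at least $1-2R\delta^2$.

Replace the good phases, one at a time, by standard complex Gaussians. The form is real-affine in each variable, and the first two moments match. The mean of a test function $\varphi$ therefore changes by at most $C\|\varphi'''\|_\infty\sum\ell_\alpha^3\le C\|\varphi'''\|_\infty\delta$.

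The matrix is traceless, so diagonalization turns the Gaussian form into $\sum_j\lambda_j(|g_j|^2-1)$, with $|\lambda_j|\le\delta$ and $\sum\lambda_j^2\le1$. Replacing these summands by normal variables costs another $C\|\varphi'''\|_\infty\delta$. Smoothing a step function over a width $\eta$ gives the total error $C(\eta+\delta/\eta^3+R\delta/\eta)$. Take $\eta=\delta^{1/4}$. ∎

## V. Overlaps of a random product state

We treat the two ratios together. Let $A$ be the identity for the return probability. For an observable with $\|O\|\le1$ and $\tau(O)>0$, let $A$ be the off-diagonal part of $O$. In both cases $\|A\|\le2$. For $1\le s\le2$ put

$$V_s=\sum_{\alpha,\beta}|A_{\alpha\beta}|^2(p_\alpha p_\beta)^s,\qquad g(s)=\mathbb E\ln V_s .$$

With $P=\operatorname{diag}(p_\alpha)$, the ratio in Lemma 1 is $\delta=\|P^{1/2}AP^{1/2}\|/\sqrt{V_1}$. The three-lines theorem, applied to $P^{z/2}AP^{z/2}$ on $0\le\operatorname{Re}z\le s$, gives

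$$\delta^{2s}\le\|A\|^{2s-2}\,\frac{V_s}{V_1^s}\le4\,\frac{V_s}{V_1^s}. \tag{4}$$

We will show that the slope $g'(s)$ lies below $g(1)$ by an amount proportional to $n$ for $s$ near 1, and that $\ln V_s$ concentrates.

### A. Moments

For a unit vector $v\in\mathbb C^d$, the overlap $x=|\langle v|\psi_i\rangle|^2$ has the law $\mathrm{Beta}(1,d-1)$. Its moments are

$$m_k=\frac{\Gamma(k+1)\Gamma(d)}{\Gamma(k+d)}.$$

Projecting $|\alpha\rangle$ successively on $\psi_1,\psi_2,\dots$ gives

$$p_\alpha=\prod_{i=1}^n\langle\psi_i|\rho_{\alpha,i}|\psi_i\rangle, \tag{5}$$

where the density matrix $\rho_{\alpha,i}$ depends only on $\psi_1,\dots,\psi_{i-1}$. Convexity of $x^k$ then yields

$$\mathbb E\,p_\alpha^k\le m_k^n\qquad(k\ge1\ \text{ or }\ -1<k<0). \tag{6}$$

### B. The slope

Put $r=d-1\ge2$. The pure states of one cell form the projective space $\mathbb{CP}^r$. We give it the metric $g_{i\bar j}=\partial_i\partial_{\bar j}\ln(1+|z|^2)$ and the Haar probability measure. We write $\Box u=g^{i\bar j}u_{i\bar j}$ and $|\partial u|^2=g^{i\bar j}u_iu_{\bar j}$.

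Appendix A constructs a continuous, increasing, concave function $\Lambda$ such that every $C^2$ probability density $f$ satisfies

$$\int f\ln f\le\Lambda\Big(\int\frac{|\partial f|^2}{f}\Big). \tag{7}$$

**Lemma 2.** For every $k\ge1$,

$$g'(s)\le\frac{2n}{k}\left[\Lambda(2sr)+\ln m_k\right].$$

*Proof.* Given $\psi$, draw a label $j=(\alpha,\beta)$ with probability $w_j=|A_{\alpha\beta}|^2(p_\alpha p_\beta)^s/V_s$. Then $g'(s)$ is the mean of $\ln(p_\alpha p_\beta)$ under the joint law of $j$ and $\psi$. We first bound their mutual information $I(j;\psi)$.

Fix every cell except the $i$th. Then $w_j=\phi_j/\Phi$, where $\Phi=\sum_j\phi_j$ and

$$\phi_j=b_j\,|\langle v_j|\psi_i\rangle\langle v_j'|\psi_i\rangle|^{2s}$$

for some unit vectors $v_j,v_j'$ and numbers $b_j\ge0$. We discard labels with $b_j=0$. We may assume $\Phi>0$ everywhere. Otherwise we add $d$ labels with weights $\eta|\langle e_a|\psi_i\rangle|^{4s}$, for an orthonormal basis $e_a$, and let $\eta\to0$ in the resulting bound. Since $s\ge1$, the function $\ln\Phi$ is then $C^2$.

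The overlaps are holomorphic in affine coordinates, apart from the normalization of $\psi_i$. Thus $\Box\ln\phi_j=-2sr$ away from the zeros of $\phi_j$, and almost everywhere

$$\Box\ln\Phi=-2sr+\sum_j\frac{|\partial w_j|^2}{w_j}.$$

Integration gives an identity that does not depend on the vectors:

$$\sum_j\int\frac{|\partial w_j|^2}{w_j}=2sr. \tag{8}$$

This is an analogue, for a normalized family, of the identities of Carlen and Bodmann for a single holomorphic function [13].

Let $q_j=\int w_j$. Apply (7) to each density $w_j/q_j$, and average with the weights $q_j$. Concavity and (8) give $\sum_j\int w_j\ln(w_j/q_j)\le\Lambda(2sr)$. Hence $I(j;\psi_i\mid\psi_{\ne i})\le\Lambda(2sr)$. Since the cells are independent,

$$I(j;\psi)=\sum_iI(j,\psi_{<i};\psi_i)\le\sum_iI(j,\psi_{\ne i};\psi_i)=\sum_iI(j;\psi_i\mid\psi_{\ne i})\le n\Lambda(2sr).$$

Now let $\mathcal D_j$ be the relative entropy, with respect to $\mathbb P$, of the law of $\psi$ given $j$. The Gibbs variational inequality, Cauchy–Schwarz and (6) give

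$$\frac k2\,\mathbb E[\ln(p_\alpha p_\beta)\mid j]\le\mathcal D_j+\ln\mathbb E(p_\alpha p_\beta)^{k/2}\le\mathcal D_j+n\ln m_k .$$

The average of $\mathcal D_j$ over $j$ is $I(j;\psi)$, which proves the lemma. ∎

### C. Concentration

**Lemma 3.** There is $\epsilon_0>0$, depending only on $d$, such that for $|\epsilon|\le\epsilon_0$

$$\ln\mathbb E\,e^{\epsilon[\ln V_s-g(s)]}\le Cn\epsilon^2 .$$

*Proof.* As a function of one cell, $\ln V_s$ is a constant minus

$$U=-\ln\sum_jb_j(x_jx_j')^s.$$

Here $x_j,x_j'$ are squared overlaps with unit vectors, and the $b_j$ are normalized to sum to one. Thus $U\ge0$. Convexity and Cauchy–Schwarz bound the average of $e^{U/8}$ over that cell by $m_{-s/4}\le m_{-1/2}$.

Reveal the cells one at a time. By conditional Jensen, the martingale increments of $\ln V_s$ have a uniformly bounded conditional exponential moment. They are centered, so their conditional generating functions are at most $e^{C\epsilon^2}$ for small $\epsilon$. Multiply these $n$ bounds. ∎

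### D. Lower bounds on the variance

For the return probability, $V_1=\mathrm{IPR}\ge1/D$, so

$$g(1)\ge-n\ln d. \tag{9}$$

For observables, $\ln d$ is replaced by the harmonic number $\mathsf h_d=1+\frac12+\dots+\frac1d$.

**Lemma 4.** If $\|O\|\le1$, $0<\epsilon\le\epsilon_0$ and $\tau=\tau(O)\ge e^{-\epsilon^2n}$, then $g(1)\ge-n(\mathsf h_d+C\epsilon)$.

*Proof.* Let $\tilde{\mathbb E}$ refer to the law of $(\alpha,\beta,\psi)$ with density $|A_{\alpha\beta}|^2p_\alpha/\tau$. The marginal density of $\psi$ is $\omega/\tau$, where $\omega=\sum_{\alpha,\beta}|A_{\alpha\beta}|^2p_\alpha\le1$. Jensen's inequality at fixed $\psi$ and positivity of relative entropy give

$$\tilde{\mathbb E}\ln V_1\ge\tilde{\mathbb E}\ln\omega+\tilde{\mathbb E}\ln p_\beta\ge\ln\tau+\tilde{\mathbb E}\ln p_\beta .$$

By (5), the last term is a sum of $n$ averages of integrals

$$d\int\langle\psi_i|\rho|\psi_i\rangle\ln\langle\psi_i|\rho'|\psi_i\rangle,$$

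with density matrices $\rho,\rho'$. By concavity, it suffices to bound this integral from below for $\rho'=|v\rangle\langle v|$. Under the density $d\langle\psi_i|\rho|\psi_i\rangle$, the law of $|\langle v|\psi_i\rangle|^2$ is a mixture of $\mathrm{Beta}(2,d-1)$ and $\mathrm{Beta}(1,d)$. Their mean logarithms are $1-\mathsf h_d$ and $-\mathsf h_d$. Therefore $\tilde{\mathbb E}\ln V_1\ge-n(\mathsf h_d+\epsilon^2)$.

Finally, $\omega/\tau\le1/\tau$, so Jensen's inequality and Lemma 3 give

$$\epsilon\,[\tilde{\mathbb E}\ln V_1-g(1)]\le\ln(1/\tau)+Cn\epsilon^2\le(C+1)n\epsilon^2 .$$

Combining the two bounds proves the lemma. ∎

## VI. Results

Let

$$\nu_d=\frac2k\left[\ln\frac1{m_k}-\Lambda(2r)\right],$$

with $k=11/5$ for $d=3$ and $k=2$ otherwise. Appendix A shows that

$$\nu_d>\ln d\quad(d\ge3),\qquad \nu_d>\mathsf h_d\quad(d\ge16). \tag{10}$$

### A. Return probability

**Theorem 1.** Let $d\ge3$. For every $n$ and every $H$, with probability at least $1-Ce^{-cn}$,

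$$p_{\max}^2\le Ce^{-cn}\,\mathrm{IPR}\qquad\text{and}\qquad\operatorname{dist}\Big(\frac{\mathrm{RP}}{\mathrm{IPR}},\mathsf{Exp}\Big)\le C(R+1)e^{-cn}.$$

*Proof.* Put $\lambda=\ln d$ and $\gamma=(\nu_d-\lambda)/3>0$. By Lemma 2 and continuity of $\Lambda$, there is $s\in(1,2]$, depending only on $d$, with $g'\le-n(\lambda+2\gamma)$ on $[1,s]$. By (9), $g(1)\ge-n(\lambda+\gamma)$. Hence

$$g(s)-sg(1)=\int_1^s[g'(u)-g(1)]\,du\le-(s-1)\gamma n .$$

Apply Lemma 3 and Markov's inequality to $V_1$ and $V_s$. Outside an event of probability $Ce^{-cn}$ we obtain $V_s/V_1^s\le e^{-(s-1)\gamma n/2}$. Equation (4) and Lemma 1 finish the proof. ∎

The restriction on $d$ cannot be removed.

**Theorem 2.** Let $d=2$. For every large number of cells there is a Hamiltonian with $R=0$ such that, with probability at least $1/2$,

$$p_{\max}^2\ge c\,\mathrm{IPR}\qquad\text{and}\qquad\operatorname{dist}(\mathrm{RP}/\mathrm{IPR},\mathsf{Exp})\ge c .$$

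The construction is in Appendix C, and the Hamiltonian is not required to be local. For spins 1/2, blocks of two sites are thus the smallest that give the exponential law for all nonresonant Hamiltonians.

The example also bears on the conjecture of Ref. [4]. Its energies may be drawn independently from a continuous distribution, and its eigenvectors may be given random labels and independent random signs. The components $\langle\alpha|\psi\rangle$ are then identically distributed and uncorrelated, yet the exponential law fails.

### B. Expectation values

**Theorem 3.** Let $d\ge16$. For every $n$, every $H$, and every Hermitian $O$ with $\|O\|\le1$ and $\tau(O)\ge e^{-cn}$, with probability at least $1-Ce^{-cn}$,

$$\operatorname{dist}\Big(\frac{O(t)-\bar O}{\sqrt{V(O)}},\mathsf N\Big)\le C(R+1)e^{-cn}.$$

For $d=256$, one event of this probability works for all such $O$ simultaneously.

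*Proof.* Repeat the proof of Theorem 1 with $\lambda=\mathsf h_d$. In place of (9), use Lemma 4 with $\epsilon$ so small that $C\epsilon\le\gamma$. This proves the first statement.

Now let $d=256$. Since $m_6\le720/d^6$, Eq. (6) and a union bound give

$$\mathbb P(p_{\max}>e^{-3.5n})\le(720\,d^{-5}e^{21})^n\le e^{-0.1n}.$$

Since $m_{-1/10}\le\Gamma(0.9)\,d^{0.1}<e^{0.621}$, it also gives $\mathbb P(p_\alpha<e^{-6.25n})\le e^{-0.004n}$ for each $\alpha$. With probability at least $1-e^{-0.002n}$, at most $De^{-0.002n}$ weights are therefore below $e^{-6.25n}$.

Each row and column of $|O_{\alpha\beta}|^2$ sums to at most one. Outside the two exceptional events, for large $n$ and every $O$ with $\tau(O)\ge e^{-0.001n}$, we thus have

$$V(O)\ge D\left[\tau(O)-2e^{-0.002n}\right]e^{-12.5n}\ge e^{-6.96n},\qquad\|M\|\le2p_{\max}\le2e^{-3.5n}. \tag{11}$$

So $\delta_O\le2e^{-0.02n}$, and Lemma 1 applies. ∎

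### C. The disordered chain

**Theorem 4.** Consider the chain (2) with any $\Delta\ne0$ and $h>0$. There are constants $c,C>0$, independent of $L$, such that almost every realization of the fields has the following properties.

1. In every magnetization sector, of dimension $\mathcal N$, $\operatorname{dist}(\mathcal NK,\mathsf{Exp})\le CL^2/\sqrt{\mathcal N}$.
2. For cells of two sites, $\mathrm{RP}/\mathrm{IPR}$ is within $Ce^{-cL}$ of $\mathsf{Exp}$.
3. For cells of four sites, the centered and rescaled expectation values of $S_k^z$, $S_k^zS_{k+1}^z$ and the imbalance are within $Ce^{-cL}$ of $\mathsf N$.
4. For cells of eight sites, the same is true of $\mathcal C(t)$.

In items 2–4, $L$ is a multiple of the cell length, and the claim holds with probability at least $1-Ce^{-cL}$ over the initial state.

*Proof.* Small $L$ can be absorbed into $C$, so we may use $R\le4L^2$. Item 1 is Lemma 1 with $\delta_0=\mathcal N^{-1/2}$. Item 2 is Theorem 1.

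For each observable in item 3, the commutator with $H$ contains a Pauli string with coefficient of modulus at least $c/L$. Since $\|H\|\le CL$, Eq. (3) gives $\tau\ge c/L^4$, and Theorem 3 applies.

For item 4 put $\mu_k=\overline{S_k^z}$ and $\xi_k(t)=S_k^z(t)-\mu_k$. Up to a constant,

$$\mathcal C(t)=O_\psi(t)-\frac4L\sum_k\xi_k\xi_{k+1},\qquad O_\psi=\frac4L\sum_k\left(S_k^zS_{k+1}^z-\mu_kS_{k+1}^z-\mu_{k+1}S_k^z\right).$$

We have $\|O_\psi\|\le3$. The three-site strings in $[H,O_\psi]$ do not depend on the $\mu_k$, so $\tau(O_\psi)\ge c/L^4$. The simultaneous statement of Theorem 3 therefore applies to $O_\psi/3$, although this operator depends on $\psi$.

By the proof of Lemma 1, the late-time mean of $\xi_k^2$ is at most $(1+3R)^2V(S_k^z)\le(1+3R)^2p_{\max}$. By (11), the quadratic term divided by $\sqrt{V(O_\psi)}$ has mean modulus at most $CL^4e^{-0.02n}$. Markov's inequality shows that it changes the distance to $\mathsf N$ by an exponentially small amount. ∎

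## VII. Conclusions

For random product states with cells of a fixed, sufficient dimension, the late-time exponential and Gaussian laws require no information about the eigenstates. A subexponential number of integer relations among the energies is enough. This covers almost every local qubit Hamiltonian and almost every realization of the random-field Heisenberg chain.

Theorem 4 holds at all disorder strengths, so for these initial states the limiting shapes cannot detect many-body localization. Reference [4] found nonexponential shapes at strong disorder for $S^z$ basis states. By Lemma 1 and Proposition 1, such deviations can persist at large $L$ only if one eigenstate carries a fraction at least $c/L^4$ of the IPR.

Several questions remain. We take $T\to\infty$ first, and we do not bound the time needed to observe the laws. We do not settle the case of single-site product states in the chain (2). Theorem 2 shows that a proof for them must use more than the spectrum. Proposition 1 does not cover the clean XXZ chain, and we do not claim that the dimensions 16 and 256 are optimal.

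## Appendix A: Entropy inequality on projective space

For $0<\theta<1$ let

$$\mu(\theta)=\frac1{16d^2}\left[4dr-\frac{r^2}{\theta}-\frac{(r-1)^2}{1-\theta}\right].$$

Call $\theta$ admissible if $\mu(\theta)\ge0$. The value $\theta=1/2$ is always admissible. Define

$$\kappa(y)=\sup_{\theta\ \rm admissible}[\theta d+\mu(\theta)y],\qquad\Lambda(x)=\int_0^x\frac{dy}{2\kappa(y)} .$$

Since $\kappa$ is positive and nondecreasing, $\Lambda$ is increasing and concave.

We prove (7) by the heat-flow method of Bakry and Émery [14]. We use the two Bochner identities of a Kähler manifold, following the idea of Refs. [15,16] that the Kähler structure improves the constant. The linear logarithmic Sobolev inequality of Ref. [16] would suffice for $d\ge4$. For $d=3$ it narrowly fails to give (10), so we keep the nonlinear term.

*Proof of (7).* By approximation, assume $f$ smooth and positive. Evolve it by $\partial_tf=\Box f$, and write $f=e^u$ and $\langle\cdot\rangle=\int f\,(\cdot)$. In a unitary frame, with covariant derivatives and summed indices, put

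$$F=\langle|\partial u|^2\rangle,\quad Q=\langle|\partial u|^4\rangle,\quad T=\langle(\Box u)^2\rangle,\quad X=\langle|\partial u|^2\Box u\rangle,$$

$$J=\langle|u_{i\bar j}|^2\rangle,\quad B=\langle|u_{ij}|^2\rangle,\quad Y=\langle u_{i\bar j}u_{\bar i}u_j\rangle,\quad W=\operatorname{Re}\langle u_{ij}u_{\bar i}u_{\bar j}\rangle .$$

Along the flow, $\frac d{dt}\int f\ln f=-F$ and $\dot F=-2G$, where $G=T+\frac32X+\frac12Q$. The Ricci tensor is $d\,g_{i\bar j}$, and integration by parts gives

$$W+Y+X+Q=0,\qquad J=T+X-Y,\qquad B=T+X-W-dF .$$

Set $a=r/(2d)$ and $b=(1-\theta)r/(r-1)$. The three identities imply

$$G-\theta dF=\theta B+(\theta-a)W+b\Big(J-\frac Tr\Big)+(b-a)\Big(Y-\frac Xr\Big)+\frac Q{2d}.$$

Cauchy–Schwarz, applied to $u_{ij}$ and to the traceless part of $u_{i\bar j}$, gives

$$W^2\le BQ,\qquad\Big(Y-\frac Xr\Big)^2\le\frac{r-1}r\Big(J-\frac Tr\Big)Q .$$

Completing the squares, we obtain

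$$G-\theta dF\ge\left[\frac1{2d}-\frac{(\theta-a)^2}{4\theta}-\frac{(r-1)(b-a)^2}{4rb}\right]Q=\mu(\theta)Q .$$

Since $Q\ge F^2$, it follows that $\dot F\le-2F\kappa(F)$, that is, $\frac d{dt}\Lambda(F)\le-F$. Both $F$ and $\int f\ln f$ vanish as $t\to\infty$. Integration over time proves (7). ∎

*Proof of (10).* For $d\ge4$ we have $\nu_d=\ln[d(d+1)/2]-\Lambda(2r)$. Any admissible $\theta$ gives $\Lambda(2r)\le r/(\theta d)$. Admissibility is a quadratic inequality in $r$, and it holds in the following ranges.

| $d$ | 4 | 5–9 | 10–20 | 21–54 | $\ge55$ |
|---|---|---|---|---|---|
| $\theta$ | $7/8$ | $3/4$ | $2/3$ | $3/5$ | $1/2$ |
| bound on $\Lambda(2r)$ | $6/7$ | $4r/(3d)$ | $1.425$ | $5/3$ | $2$ |

In each range the bound is below $\ln[(d+1)/2]$, so $\nu_d>\ln d$. For $d\ge16$ it is also below $\ln(d/2)-0.578$. As $\mathsf h_d<\ln(d+1)+0.578$, this gives $\nu_d>\mathsf h_d$.

For $d=3$, the choice $\theta=18/19$ gives $\kappa\ge54/19$. The choice $\theta=11/12$ gives $\kappa(y)\ge11/4+7y/132$. Using the first on $[0,2]$ and the second on $[2,4]$,

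$$\Lambda(4)\le\frac{19}{54}+\frac{66}7\ln\frac{391}{377}<0.6957 .$$

Since $1/m_{11/5}=6.72$, we get $\nu_3>(1.9050-0.6957)/1.1>1.099>\ln3$. ∎

## Appendix B: Resonances of the disordered chain

We first bound the number of relations that hold identically in the fields, and then pass to almost every realization. In this appendix $h$ denotes the vector of fields.

**Setting.** Take an open chain on sites $1,\dots,\ell$, with additional fields $\Delta\sigma_0/2$ on site 1 and $\Delta\sigma_{\ell+1}/2$ on site $\ell$. Here $\sigma_0,\sigma_{\ell+1}=\pm1$ represent frozen neighbors.

Let $\Omega_\ell$ be the set of $h\in\mathbb C^\ell$ such that $|\varepsilon\cdot h|$ exceeds a large constant, depending on $\ell$ and $\Delta$, for every nonzero $\varepsilon\in\{0,\pm1\}^\ell$. This set is connected, because any path that avoids the complex hyperplanes $\varepsilon\cdot h=0$ can be dilated into it.

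By Gershgorin's theorem, the eigenvalues are simple and holomorphic on $\Omega_\ell$. We denote by $E_\sigma$, with $\sigma=(\sigma_0,\dots,\sigma_{\ell+1})$, the eigenvalue at bounded distance from $\sum_{k=1}^\ell\sigma_kh_k/2$. Let $\mathcal K_\ell$ be the space of functions $u(\sigma)$ for which

$$\frac{\partial}{\partial h_\ell}\sum_\sigma u(\sigma)E_\sigma\quad\text{is constant on }\Omega_\ell .$$

**Step 1: removing a site.** Let $\ell\ge3$ and $\sigma'=(\sigma_0,\dots,\sigma_\ell)$. Fix well-separated real $h_1,\dots,h_{\ell-1}$, and put $y=h_\ell+\Delta\sigma_{\ell+1}/2$. Perturbation theory in $1/y$ gives a convergent expansion

$$E_\sigma=\frac{\sigma_\ell y}2+E_{\sigma'}+\frac{a_{\sigma'}}y+\frac{b_{\sigma'}}{y^2}+\cdots,\qquad a_{\sigma'}=\frac{\sigma_\ell}8-\frac14\frac{\partial E_{\sigma'}}{\partial h_{\ell-1}} .$$

Here $E_{\sigma'}$ belongs to the chain of length $\ell-1$, and the coefficients do not depend on $\sigma_{\ell+1}$. To obtain $a_{\sigma'}$, note that the second-order shift due to the last flip-flop term is $\frac{\sigma_\ell}{4y}\langle\frac12-\sigma_\ell S_{\ell-1}^z\rangle$, and use the Hellmann–Feynman formula.

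For $u\in\mathcal K_\ell$ put $u^\pm(\sigma')=u(\sigma',+)\pm u(\sigma',-)$. The coefficients of $h_\ell^{-1}$ and $h_\ell^{-2}$ in $\sum u(\sigma)E_\sigma$ must vanish, so

$$\sum u^+a_{\sigma'}=0,\qquad\sum u^+b_{\sigma'}=\frac\Delta2\sum u^-a_{\sigma'} .$$

By analytic continuation, the first equation shows that $u^+\in\mathcal K_{\ell-1}$. If $u^+=0$, the second shows that $u^-\in\mathcal K_{\ell-1}$, because $\Delta\ne0$.

**Step 2: permuting the labels.** We show that $\mathcal K_\ell$ is invariant under the exchange $s_k$ of $\sigma_k$ and $\sigma_{k+1}$, for $1\le k<\ell$. Choose a real $h^0$ for which the only nonzero $\varepsilon\in\{0,\pm1\}^\ell$ with $\varepsilon\cdot h^0=0$ are $\pm(e_k-e_{k+1})$. Take $h=\lambda h^0+x(e_k-e_{k+1})/2$, with $x$ in a large fixed disc and $\lambda\to\infty$.

Levels with $\sigma_k=\sigma_{k+1}$ remain isolated throughout the disc. The others form isolated pairs $\{\sigma,s_k\sigma\}$. The squared splitting of such a pair is holomorphic in $x$ and equals

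$$\left[x+\tfrac\Delta2(\sigma_{k-1}-\sigma_{k+2})\right]^2+1+O(1/\lambda).$$

It has exactly one zero in the upper half-disc and none on its boundary. Continue the eigenvalues around that boundary, starting from its right endpoint, which lies in $\Omega_\ell$. This sends every $E_\sigma$ to $E_{s_k\sigma}$. The identity defining $\mathcal K_\ell$ is preserved by continuation, which proves the invariance.

**Step 3: dimension of $\mathcal K_\ell$.** For $\ell\ge4$, we claim that no nonzero $u\in\mathcal K_\ell$ is odd under both $s_1$ and $s_3$. Suppose one exists. Repeated use of Step 1 gives a nonzero element of $\mathcal K_3$ with the same two antisymmetries. It must have the form

$$v(\sigma_0)(\sigma_1-\sigma_2)(\sigma_3-\sigma_4).$$

Summing over $\sigma_4$ shows that $v(\sigma_0)(\sigma_1-\sigma_2)\sigma_3\in\mathcal K_2$. By the explicit two-site spectrum,

$$\sum_{\sigma_0,\sigma_3}v(\sigma_0)\,\sigma_3\sqrt{\left[h_1-h_2+\tfrac\Delta2(\sigma_0-\sigma_3)\right]^2+1}$$

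is then affine in $h_2$. Each term with $\sigma_0\ne\sigma_3$ has branch points that no other term shares. Hence $v=0$, a contradiction.

By Step 2, $\mathcal K_\ell$ is a representation of the symmetric group on the $\ell$ sites. At fixed magnetization and fixed frozen spins, the functions of $\sigma$ decompose without multiplicity into the irreducible representations $(\ell-j,j)$. For $j\ge2$, this representation contains $\prod_{i=1}^j(\sigma_{2i-1}-\sigma_{2i})$, which is odd under $s_1$ and $s_3$. So only $j=0$ and $j=1$ occur in $\mathcal K_\ell$. Their dimensions add up to $\ell$, and therefore

$$\dim\mathcal K_\ell\le4\ell(\ell+1).$$

**Step 4: the chain (2).** Label its eigenvalues $\tilde E_\sigma$ on $\Omega_L$ in the same way. For periodic boundaries, $\tilde E_\sigma-\sigma_Lh_L/2$ tends as $h_L\to\infty$ to the eigenvalue of the chain of length $L-1$ with both frozen spins equal to $\sigma_L$. For open boundaries the same holds with $\sigma_0=+1$, after a shift of $h_1$. The space of relations that hold identically on $\Omega_L$ thus embeds in $\mathcal K_{L-1}$. Its dimension is less than $m=4L^2$.

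We conclude with a polynomial argument of the kind used in Refs. [9,17]. Take linearly independent integer vectors $u^1,\dots,u^m$, and form

$$\prod_\pi\ \sum_{j=1}^mt_j\sum_\sigma u^j(\sigma)\tilde E_{\pi(\sigma)},$$

where $\pi$ runs over all permutations of the levels. This product is symmetric in the eigenvalues, so it is a polynomial in $h$ and $t_1,\dots,t_m$. No factor vanishes identically on $\Omega_L\times\mathbb C^m$, so the polynomial is nonzero.

For almost every real $h$ it is then a nonzero polynomial in $t$. For such $h$, the $m$ relations cannot hold together under any labeling of the levels. A countable union over the integer vectors proves Proposition 1. ∎

## Appendix C: Counterexample for single qubits

We prove Theorem 2 for $n+1$ qubits, and write $\psi=\psi_0\otimes\psi'$. The idea is to place a frozen random energy model [18] inside the eigenbasis. This is possible because $1/3<\frac12\ln2$.

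Let $f(x)=x^{n-1}e^{-x}/(n-1)!$, $x_0=0.34\,n$ and $q=\int_0^{x_0}f$. Then

$$q\ge e^{-x_0}x_0^n/n!=0.34\,f(x_0).$$

By Stirling's formula, $N=\lceil1/q\rceil\le e^{0.42n}<2^n$ for large $n$.

Draw independent Haar product vectors $\phi_1,\dots,\phi_N$ on $n$ qubits, and put $y_j=|\langle\phi_j|\psi'\rangle|^2$. Each $y_j$ is a product of $n$ uniform variables, so the $-\ln y_j$ are independent with density $f$. Hence $y_{\max}\ge e^{-x_0}$ with probability at least $1-1/e$.

For $x\ge x_0$, the logarithmic derivative of $e^{-2x}f(x)$ is at most $1/0.34-3=-1/17$. It follows that

$$\mathbb E\sum_j\min(1,e^{2x_0}y_j^2)\le N\,[q+17f(x_0)]\le102 .$$

Apply Markov's inequality with failure probability $1/20$, and note that $|\langle0|\psi_0\rangle|^2$ is uniform on $[0,1]$. With probability at least $0.53$,

$$y_{\max}\ge e^{-0.34n},\qquad\sum_jy_j^2\le2040\,y_{\max}^2,\qquad|\langle0|\psi_0\rangle|^2\ge\tfrac1{20}. \tag{C1}$$

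We now build an orthonormal basis. The mean of $\sum_j|\phi_j\rangle\langle\phi_j|$ is at most the identity. By the matrix Chernoff bound [19], its norm exceeds $n$ with probability at most $2^n(e/n)^n$. Outside this event, the Gram matrix $\mathcal G$ of the $\phi_j$ satisfies $\mathcal G\le n$.

Choose vectors $\chi_j\in\mathbb C^{2^n}$ with Gram matrix $1-\mathcal G/n$, and rotate them by an independent Haar unitary. The vectors

$$n^{-1/2}|0\rangle\otimes\phi_j+|1\rangle\otimes\chi_j$$

are orthonormal. Complete them with a Haar-random basis of their orthogonal complement, which has dimension at least $2^n$.

The amplitude vector of $\psi$ in this basis is the sum of a main part and a remainder. The main part has entries of squared modulus $|\langle0|\psi_0\rangle|^2y_j/n$. By the Haar fourth moment, the fourth power of the $\ell^4$ norm of the remainder has mean at most $4\cdot2^{-n}$. This is exponentially smaller than $n^{-2}e^{-0.68n}$.

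Together with (C1), this gives $p_{\max}^2\ge c\,\mathrm{IPR}$ with joint probability at least $1/2$ for large $n$. By Fubini's theorem, some fixed basis has this property with probability at least $1/2$ over $\psi$.

Assign rationally independent energies to that basis. The late-time second moment of $\mathrm{RP}/\mathrm{IPR}$ is then

$$2-\sum_\alpha p_\alpha^4/\mathrm{IPR}^2\le2-c^2,$$

and its third moment is at most 6. The second moment of $\mathsf{Exp}$ is 2. The bound on the third moment gives uniform integrability, so the distance to $\mathsf{Exp}$ is bounded below by a positive constant. ∎
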